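# Rényi divergences, Bures triangles and optimal relations between work and distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The smallest Rényi divergence between two $N$-level states is determined from their distances to the maximally mixed state, for every order when these distances are Bures angles and for every order up to one when they are relative entropies. Optimal relations among distance, entropy, free energy, moments of work and efficiency follow in every dimension.

## 1. Introduction

Proclus reports that the Epicureans mocked Euclid for proving the triangle inequality, since even a donkey walks straight to its fodder [1]. Yet this inequality is what allows two known distances to say something about a third. Thermodynamics acquired distances with the metrics of Weinhold [2] and Ruppeiner [3], and Salamon and Berry tied them to dissipation [4]. Hardal and Müstecaplıoğlu [5] proposed to describe a transformation between two quantum thermal states by a triangle whose third vertex is the maximally mixed state. They related the two Bures angles measured from that vertex to free energy, work and Carnot efficiency.

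Their relations leave open how much the two distances actually determine. The free energy identity contains an auxiliary potential at twice the temperature. The efficiency inequality becomes weaker as the extracted work grows, so it places no ceiling on the work. The relation for the moments of work is an approximation with an adjustable constant. Here, we ask for the best possible relations of this kind.

Several partial answers are known. Dissipated work is bounded from below by the Bures angle between the driven state and the equilibrium state [6], and a similar bound holds for inner friction [7]. The closest earlier result is that of Reeb and Wolf [8], who found the smallest relative entropy compatible with a given entropy *difference*. The exact continuity bound for the entropy is known for the trace distance [9]. For the Bures angle there are Lipschitz estimates [10], conditional versions [11,12] and one-sided bounds [13]. Finally, the joint range of two Rényi entropies of a *single* state is known [14,15,16], which settles our question when one of the two states is itself maximally mixed.

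We solve the two-state problem. We fix the Rényi $\gamma$-divergences of both states from the maximally mixed state and minimise their mutual divergence of order $\alpha$, with the more distant state as the first argument. For $\gamma\ge\max\{\alpha,1/2\}$, the minimum is attained on one Bures geodesic, and for $N\ge3$ this range is exact. For $\gamma\le\min\{\alpha,1/2\}$, a second family of spectra takes over. The choice $\gamma=1/2$ of Ref. [5] is therefore covered for every $\alpha$. The two families are those of Refs. [14,15,16], and the strategy of reducing to commuting states and counting the solutions of the Lagrange equations follows Ref. [8]. The new ingredient is a curvature identity, Eq. (19), which does the counting for all these orders at once.

With this result we obtain the exact minimum of the dissipated work at given Bures angles, and also at given entropies, which strengthens the theorem of Reeb and Wolf. We further obtain the exact continuity bound for the entropy in the Bures angle and the exact trade-off among work, efficiency and distance for Otto engines.

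Section 2 collects the required facts on Bures geometry and Rényi divergences. Section 3 contains the results and their proofs, and Section 4 concludes.

## 2. The space of density operators

We consider density operators on a Hilbert space of finite dimension $N\ge2$ and set $k_B=1$. The maximally mixed state is $\rho_*=\mathbf 1_N/N$, its spectrum is $u=(1/N,\dots,1/N)$, and $S(\rho)=-\mathrm{tr}\,\rho\ln\rho$. Probability vectors are identified with diagonal density operators.

### 2.1. The Bures geometry

The Bures angle is the metric defined by [17]

$$
\cos d_B(\rho,\sigma)=\mathrm{tr}\sqrt{\sqrt\sigma\,\rho\,\sqrt\sigma}. \tag{1}
$$

For probability vectors it is the angle between the unit vectors $\sqrt p$ and $\sqrt q$. We call the states

$$
\omega_\phi=\mathrm{diag}\Big(\cos^2\phi,\frac{\sin^2\phi}{N-1},\dots,\frac{\sin^2\phi}{N-1}\Big),\qquad 0\le\phi\le\phi_*:=\arccos\frac1{\sqrt N}, \tag{2}
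$$

*radial*. They form a geodesic from the pure state $\omega_0$ to $\omega_{\phi_*}=\rho_*$, since

$$
d_B(\omega_\phi,\omega_{\phi'})=|\phi-\phi'|. \tag{3}
$$

For $\phi>0$, $\omega_\phi$ is the thermal state at temperature $T$ of the Hamiltonian

$$
\mathrm H=T\,G(\phi)\,(\mathbf 1_N-\omega_0),\qquad G(\phi)=\ln\big[(N-1)\cot^2\phi\big]. \tag{4}
$$

The scaled gap $G$ decreases strictly from $\infty$ to $0$. The entropy $g(\phi)=S(\omega_\phi)$ increases strictly from $0$ to $\ln N$, with

$$
g(\phi)=-\cos^2\phi\,\ln\cos^2\phi-\sin^2\phi\,\ln\frac{\sin^2\phi}{N-1},\qquad g'(\phi)=G(\phi)\sin2\phi . \tag{5}
$$

A second path from $u$ to the pure state consists of the *flat* spectra

$$
(a,\dots,a,\,1-ka,\,0,\dots,0),\qquad 1/N\le a\le1, \tag{6}
$$

where $a$ is repeated $k=\lfloor1/a\rfloor$ times.

### 2.2. The Rényi $\alpha$-divergences

For $\alpha>0$, we let $S_\alpha(\rho\|\sigma)$ denote either the Petz divergence or, if $\alpha\ge1/2$, the sandwiched divergence [18,19],

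$$
\frac{1}{\alpha-1}\ln\mathrm{tr}\,\rho^\alpha\sigma^{1-\alpha},\qquad
\frac1{\alpha-1}\ln\mathrm{tr}\big(\sigma^{\frac{1-\alpha}{2\alpha}}\rho\,\sigma^{\frac{1-\alpha}{2\alpha}}\big)^\alpha . \tag{7}
$$

They agree on commuting states. At $\alpha=1$ both are the relative entropy $D(\rho\|\sigma)$, and at $\alpha=1/2$ the second is $-2\ln\cos d_B(\rho,\sigma)$. If $p$ and $q$ are the diagonals of $\rho$ and $\sigma$ in any orthonormal basis, then

$$
S_\alpha(\rho\|\sigma)\ge S_\alpha(p\|q). \tag{8}
$$

This is the data-processing inequality, except for the Petz divergence with $\alpha>2$, where it holds because that divergence dominates the sandwiched one [19].

For probability vectors it is convenient to allow every real order. Put $\ell_k(z)=(z^k-1)/k$ and $\ell_0(z)=\ln z$. Each $\ell_k$ is strictly increasing on $z>0$. With $f_\alpha(z)=\int_1^z\ell_{\alpha-1}(y)\,dy$, define

$$
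I_\alpha(p,q)=\sum_iq_if_\alpha(p_i/q_i)=\frac{\sum_ip_i^\alpha q_i^{1-\alpha}-1}{\alpha(\alpha-1)}, \tag{9}
$$

with the usual limits for vanishing entries and for $\alpha\in\{0,1\}$. This function is non-negative, jointly convex and lower semicontinuous, and $I_\alpha(p,q)=I_{1-\alpha}(q,p)$. For $\alpha>0$, $S_\alpha(p\|q)$ is a strictly increasing function of $I_\alpha(p,q)$. Writing $r_i=p_i/q_i$, we have

$$
\frac{\partial I_\alpha}{\partial p_i}=\ell_{\alpha-1}(r_i),\qquad
\frac{\partial I_\alpha}{\partial q_i}=-\ell_\alpha(r_i),\qquad
d^2I_\alpha=\sum_ip_i^\alpha q_i^{1-\alpha}\Big(\frac{dp_i}{p_i}-\frac{dq_i}{q_i}\Big)^2. \tag{10}
$$

Distance from the centre is measured with a second order $\gamma>0$, through

$$
R(p)=\sum_if_\gamma(p_i),\qquad \frac{\partial R}{\partial p_i}=\ell_{\gamma-1}(p_i). \tag{11}
$$

This is a strictly increasing function of $S_\gamma(p\|u)$. We write $R(\rho)$ for its value on the spectrum of $\rho$. It is continuous, symmetric and strictly convex, and so it increases strictly under majorisation. Each of the paths (2) and (6) is totally ordered by majorisation, so each contains exactly one point with a prescribed value of $R$.

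We call the radial state $\hat\rho$ with $R(\hat\rho)=R(\rho)$ the *$\gamma$-image* of $\rho$. For $\gamma=1/2$ it has the same Bures angle from $\rho_*$ as $\rho$. For $\gamma=1$ it has the same entropy.

## 3. Results

We first solve the two-state problem, which leads to the fundamental inequalities (21) and (22). We then apply them to entropy and free energy, and afterwards to work and efficiency. Exactly solvable examples close the section.

### 3.1. Fundamental relations

Let $\alpha$ be real, $\gamma>0$ and $R(u)\le t<s\le R(\omega_0)$. We consider the problem

$$
m(s,t)=\min\{I_\alpha(p,q):\ R(p)\ge s,\ R(q)\le t\} \tag{12}
$$

over probability vectors, in the two cases

$$
\text{(A)}\quad\gamma\ge\max\{\alpha,\tfrac12\},\qquad\qquad\text{(B)}\quad\gamma\le\min\{\alpha,\tfrac12\}. \tag{13}
$$

The minimum exists by compactness and lower semicontinuity. The two cases meet only at $\alpha=\gamma=1/2$. There the triangle inequality solves the problem: any $p$ with $R(p)=s$ is optimal, together with the point $q$ on its geodesic to $u$ that has $R(q)=t$. We exclude this pair of orders from the following argument.

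**A regular problem.** To keep all derivatives finite, we first impose $p_i\ge\varepsilon$ for all $i$, where $0<\varepsilon<1/N$. We assume that the constraints can be met and that $t>R(u)$. There are only finitely many vectors $p\ge\varepsilon$ whose entries above $\varepsilon$ are all equal. We call their values of $R$ exceptional and assume that $s$ is not exceptional. These assumptions will be removed below.

Let $(p,q)$ be a minimiser. The minimum is finite because $q=u$ is allowed. Suppose that $q_i<q_j$ and $r_i>r_j$, where $r_i=\infty$ if $q_i=0$. By Eqs. (10) and (11), a small transfer of weight from $q_j$ to $q_i$ would lower both $I_\alpha$ and $R(q)$. Hence every $q_i$ is positive, and

$$
q_i<q_j\ \Longrightarrow\ r_i\le r_j . \tag{14}
$$

Since $p\neq q$, there are indices $i_0,j_0$ with $r_{i_0}<1<r_{j_0}$. By Eq. (14), $q_{j_0}\ge q_{i_0}$, and therefore $p_{j_0}>p_{i_0}\ge\varepsilon$. A small transfer from $p_{j_0}$ to $p_{i_0}$ lowers $I_\alpha$, and so does a small transfer from $q_{i_0}$ to $q_{j_0}$. Neither can be allowed, so $R(p)=s$ and $R(q)=t$.

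It follows that $q\ne u$ and that $p$ takes at least two values on the set $J=\{i:p_i>\varepsilon\}$. The gradients of all active constraints, including the two normalisations, are then linearly independent. The standard necessary conditions for a minimum apply [20, Theorems 12.1 and 12.5]: Lagrange multipliers exist, those of the inequalities are non-negative, and the Hessian of the Lagrangian is non-negative on variations tangent to all active constraints. Thus there are $\mu,\nu\ge0$ and real $c_1,c_2$ such that

$$
\ell_{\alpha-1}(r_i)\ge c_1+\mu\,\ell_{\gamma-1}(p_i),\quad\text{with equality for } i\in J, \tag{15}
$$

$$
\ell_\alpha(r_i)=c_2+\nu\,\ell_{\gamma-1}(q_i)\quad\text{for all } i. \tag{16}
$$

If $\mu$ or $\nu$ vanished, these relations would give $r_{i_0}\ge r_{j_0}$. Hence $\mu,\nu>0$.

**The number of solutions.** Define positive functions $P(x)$ and $Q(x)$ by

$$
\ell_{\alpha-1}(e^x)=c_1+\mu\,\ell_{\gamma-1}(P(x)),\qquad
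\ell_\alpha(e^x)=c_2+\nu\,\ell_{\gamma-1}(Q(x)). \tag{17}
$$

Each is defined on an open interval, where it is smooth and strictly increasing. On the intersection of the two intervals, put

$$
h(x)=\ln P(x)-\ln Q(x)-x .
$$

With $x_i=\ln r_i$, we have $q_i=Q(x_i)$ for all $i$. For $i\in J$ we also have $p_i=P(x_i)$, and so $h(x_i)=0$. In particular, $h$ has at least two zeros.

Differentiating Eq. (17) gives $h'=U-V-1$, where

$$
U:=\frac{P'}{P}=\frac{e^{(\alpha-1)x}P^{1-\gamma}}{\mu}>0,\qquad
V:=\frac{Q'}{Q}=\frac{e^{\alpha x}Q^{1-\gamma}}{\nu}>0 . \tag{18}
$$

These functions obey $U'=(\alpha-1)U+(1-\gamma)U^2$ and $V'=\alpha V+(1-\gamma)V^2$. Substituting $U=V+1$ into $h''=U'-V'$, we find

$$
h''=(\alpha-\gamma)+(1-2\gamma)\,V\qquad\text{wherever } h'=0 . \tag{19}
$$

Every critical point of $h$ is therefore a strict maximum in case (A) and a strict minimum in case (B). Two such points would have an extremum of the opposite kind between them, so there is at most one. By Rolle's theorem, $h$ has exactly two zeros $x_-<x_+$, and the critical point lies strictly between them. In case (A), $h'(x_+)<0$ and $h$ is negative to the left of $x_-$. In case (B), $h'(x_-)<0$.

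**The multiplicities.** Suppose that two distinct indices $i,j\in J$ share a zero $x$. The variation

$$
dp_i=-dp_j=P\xi,\qquad dq_i=-dq_j=Q\zeta
$$

is tangent to all active constraints. At a zero of $h$, Eq. (18) reads $\mu P^\gamma U=\nu Q^\gamma V=P^\alpha Q^{1-\alpha}$. The Hessian of $I_\alpha-\mu R(p)+\nu R(q)$ on this variation is therefore

$$
2P^\alpha Q^{1-\alpha}\Big[(\xi-\zeta)^2-\frac{\xi^2}{U}+\frac{\zeta^2}{V}\Big]. \tag{20}
$$

For $\xi=1+V$ and $\zeta=V$, the bracket equals $(1+V)h'(x)/U$. It must be non-negative, so a zero with $h'<0$ belongs to only one index in $J$.

In case (B), $p$ thus consists of one or more entries $P(x_+)$, a single smaller entry $P(x_-)$, and possibly some entries $\varepsilon$.

In case (A), the entry $P(x_+)$ occurs once, and we claim that no entry equals $\varepsilon$. If $p_i=\varepsilon$, then $e^{x_i}Q(x_i)=\varepsilon<e^{x_-}Q(x_-)$, so $x_i<x_-$. Eqs. (15) and (17) now give

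$$
\ell_{\gamma-1}(\varepsilon)\le\frac{\ell_{\alpha-1}(e^{x_i})-c_1}{\mu}<\ell_{\gamma-1}(P(x_-)).
$$

Hence $P(x_i)$ is defined and is at least $\varepsilon$. This means $h(x_i)\ge0$, which is impossible to the left of $x_-$. So $p$ and $q$ each have one large entry, at the same index, and $N-1$ equal smaller entries. After a common permutation, both are radial.

**Removal of the assumptions.** Let $(p,q)$ minimise the original problem (12). For small $\delta>0$ put

$$
p^\delta=(1-\delta)p+\delta u,\qquad q^\delta=(1-\delta)q+\delta u,\qquad \varepsilon=\delta/N,\qquad t_\delta=t+\delta .
$$

Choose a non-exceptional $s_\delta$ below $\min\{s,R(p^\delta)\}$ and within $\delta$ of it. Then $s_\delta\to s$, and $s_\delta>t_\delta$ for small $\delta$. By convexity, $(p^\delta,q^\delta)$ is allowed in the regular problem with these parameters, and $I_\alpha(p^\delta,q^\delta)\le m(s,t)$.

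The minimisers of the regular problems therefore have $I_\alpha\le m(s,t)$. Any limit point of them as $\delta\to0$ has the values $s$ and $t$ of $R$, and it minimises (12) by lower semicontinuity. Up to a permutation, it is a radial pair in case (A), and its first member is flat in case (B). We have proved our main result.

> *For every $N\ge2$, in both cases (13), the minimum (12) is attained with $R(p)=s$ and $R(q)=t$. If $\gamma\ge\max\{\alpha,1/2\}$, it is attained by two radial spectra. If $\gamma\le\min\{\alpha,1/2\}$, it is attained with $p$ flat.*

In case (B), $s$ fixes $p$, and the remaining minimisation over $q$ is convex. Averaging over the permutations that fix $p$ reduces it to at most two unknowns. We solve it explicitly for the mean work in Section 3.3.

**Quantum states.** Let $R(\rho)=s>t=R(\sigma)$, and let $p$ and $q$ be the diagonals of $\rho$ and $\sigma$ in an eigenbasis of $\rho$. The diagonal of $\sigma$ is majorised by its spectrum, so $(p,q)$ is allowed in (12). By Eq. (8), the classical minimum is also the minimum over all pairs of density operators with these values of $R$. The same holds with the arguments exchanged, since $I_\alpha(q,p)=I_{1-\alpha}(p,q)$.

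In particular, let $\gamma\ge1/2$ and $\alpha>0$. Any two states with $S_\gamma(\rho\|\rho_*)\ge S_\gamma(\sigma\|\rho_*)$ and their $\gamma$-images satisfy

$$
S_\alpha(\rho\|\sigma)\ge S_\alpha(\hat\rho\|\hat\sigma)\qquad\text{for }\alpha\le\gamma, \tag{21}
$$

$$
S_\alpha(\sigma\|\rho)\ge S_\alpha(\hat\sigma\|\hat\rho)\qquad\text{for }\alpha\ge1-\gamma . \tag{22}
$$

When the two distances are equal, the right-hand sides vanish. Radial states give equality, so the bounds are optimal at every pair of distances.

**The range of orders.** For $N\ge3$, the radial pair fails to be a minimiser for some $s,t$ whenever (A) is violated. To see this, put

$$
p(\delta)=\Big(\frac{1-\delta}2,\frac{1-\delta}2,\frac\delta{N-2},\dots,\frac\delta{N-2}\Big).
$$

If $\alpha>\gamma$, take $p=p(0)$ and $q=u$. Every Rényi divergence of $p$ from $u$ equals $\ln(N/2)$. The image $\hat p$ has full support and is not uniform, so its divergence from $u$ increases strictly with the order [21]. Hence $S_\alpha(\hat p\|u)>S_\gamma(\hat p\|u)=S_\alpha(p\|u)$.

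If $\gamma<1/2$, take $p=p(\delta)$ and $q=p(2\delta)$. Then $I_\alpha(p,q)=O(\delta)$, whereas $R(p)-R(q)\sim c\,\delta^\gamma$ with $c>0$. Both images tend to an interior point of the geodesic (2), where $R$ is smooth in $\phi$. Their angles thus differ by at least a constant times $\delta^\gamma$. By Eq. (10), $I_\alpha(\hat p,\hat q)$ is at least a constant times $\delta^{2\gamma}$, which exceeds $I_\alpha(p,q)$ for small $\delta$.

### 3.2. Geometry, entropy and the free energy

Setting $\alpha=1/2$ in Eq. (21), with the sandwiched divergence, gives

$$
d_B(\hat\rho,\hat\sigma)\le d_B(\rho,\sigma)\qquad\text{for every }\gamma\ge\tfrac12 . \tag{23}
$$

The whole state space can thus be mapped onto one geodesic, preserving a chosen Rényi entropy of order at least $1/2$, without increasing any Bures angle.

Take $\gamma=1$ and write $S(\rho)=g(\phi)$ and $S(\sigma)=g(\phi')$. Eq. (23) becomes $|\phi-\phi'|\le d_B(\rho,\sigma)$. If $d_B(\rho,\sigma)\le\theta\le\phi_*$, it follows that

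$$
|S(\rho)-S(\sigma)|\le\max_{0\le\phi\le\phi_*-\theta}\big[g(\phi+\theta)-g(\phi)\big]\le K_N\,\theta,\qquad K_N:=\max_\phi G(\phi)\sin2\phi . \tag{24}
$$

Radial states attain the first bound for every $N$ and $\theta$, so it is the Bures counterpart of Audenaert's sharp inequality [9].

With $\cot\phi=e^y$, we have $G(\phi)\sin2\phi=[\ln(N-1)+2y]/\cosh y$. The choice $y=0$ bounds $K_N$ from below. The inequality $|y|\le|\sinh y|$ and the Cauchy–Schwarz inequality bound it from above:

$$
\ln(N-1)\le K_N\le\sqrt{\ln^2(N-1)+4}. \tag{25}
$$

The number $K_N^2/4$ is the maximal heat capacity of Ref. [8], where these estimates also appear. The optimal Lipschitz constant $K_N$ is asymptotically half of the constant $2\ln N$ given for $N\ge5$ in Refs. [10,11].

For $\sigma=\rho_*$ and $d=d_B(\rho,\rho_*)$, Eq. (23) and the inequality $D\ge S_{1/2}$ recover the known one-state bounds [15,16]

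$$
g(\phi_*-d)\le S(\rho)\le\ln(N\cos^2d). \tag{26}
$$

Ref. [5] states the right-hand side as a lower bound, because Jensen's inequality is applied there in the wrong direction. The optimal lower bound is the left-hand side.

For $\gamma=1$ and $0<\alpha\le1$, both (21) and (22) apply, so it does not matter which state is closer to the centre. At $\alpha=1$ we obtain, for all states,

$$
D(\rho\|\sigma)\ge\mathcal D(\phi,\phi'):=\cos^2\phi\,\ln\frac{\cos^2\phi}{\cos^2\phi'}+\sin^2\phi\,\ln\frac{\sin^2\phi}{\sin^2\phi'} . \tag{27}
$$

The bound of Reeb and Wolf [8, Theorem 1] is the minimum of $\mathcal D(\phi,\phi')$ over all pairs with the given difference $g(\phi)-g(\phi')$. Eq. (27) removes that minimisation and is attained for every pair of entropies.

Now let $\rho^{(1)}$ and $\rho^{(2)}$ be thermal states of one Hamiltonian at temperatures $T_1<T_2$, with free energies $\Omega_k=-T_k\ln Z_k$. Here and below, we write $\Delta x=x_2-x_1$ and

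$$
S(\rho^{(k)})=g(\phi_k),\qquad d_k=d_B(\rho^{(k)},\rho_*),\qquad \chi_k=\phi_*-d_k .
$$

Thus $\omega_{\phi_k}$ is the $1$-image of $\rho^{(k)}$, and $\omega_{\chi_k}$ is its $1/2$-image. The identity $T_kD(\rho\|\rho^{(k)})=\mathrm{tr}\,\rho\mathrm H-T_kS(\rho)-\Omega_k$ gives

$$
-\Delta\Omega=\Delta T\,S(\rho^{(1)})+T_2D(\rho^{(1)}\|\rho^{(2)})=\Delta T\,S(\rho^{(2)})-T_1D(\rho^{(2)}\|\rho^{(1)}).
$$

By Eq. (27),

$$
\Delta T\,g(\phi_1)+T_2\,\mathcal D(\phi_1,\phi_2)\ \le\ -\Delta\Omega\ \le\ \Delta T\,g(\phi_2)-T_1\,\mathcal D(\phi_2,\phi_1). \tag{28}
$$

The positions of the two images therefore confine the free energy change, with no auxiliary potential and no adjustable constant. Both bounds are equalities for Hamiltonians of the form (4).

### 3.3. Work and distance

**A single transformation.** Let $\rho^{(1)}$ and $\rho^{(2)}$ now be thermal states of arbitrary Hamiltonians $\mathrm H_1$ and $\mathrm H_2$ at one temperature $T$. The system starts in $\rho^{(1)}$ and is driven by an arbitrary unitary $\mathcal U$. Let $w$ be the work done on it, as defined by initial and final energy measurements, and put $\Sigma=(w-\Delta\Omega)/T$.

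An outcome with initial and final thermal weights $p_i$ and $q_j$ has $\Sigma=\ln(p_i/q_j)$. With $\tilde\rho=\mathcal U\rho^{(1)}\mathcal U^\dagger$, this gives the known relations [6,22]

$$
\langle\Sigma\rangle=D(\tilde\rho\|\rho^{(2)}),\qquad \langle e^{-\kappa\Sigma}\rangle=\mathrm{tr}\,\tilde\rho^{\,1-\kappa}(\rho^{(2)})^\kappa . \tag{29}
$$

The value $\kappa=1$ is the Jarzynski equality [23]. The states $\tilde\rho$ and $\rho^{(1)}$ have the same images. Define

$$
M_\kappa(\phi,\phi')=(\cos^2\phi)^{1-\kappa}(\cos^2\phi')^\kappa+(\sin^2\phi)^{1-\kappa}(\sin^2\phi')^\kappa .
$$

Eqs. (21) and (22), with $\gamma=1$ and the Petz divergence, yield

$$
\langle w\rangle-\Delta\Omega\ge T\,\mathcal D(\phi_1,\phi_2),\qquad \langle e^{-\kappa\Sigma}\rangle\le M_\kappa(\phi_1,\phi_2)\quad(0\le\kappa\le1). \tag{30}
$$

For the Bures angles we use Eq. (22) with $\gamma=1/2$. We take $\alpha=1-\kappa$ if $d_1\le d_2$ and $\alpha=\kappa$ if $d_1\ge d_2$. For $\kappa\ne0,1$, the result is

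$$
\frac{\langle e^{-\kappa\Sigma}\rangle-M_\kappa(\chi_1,\chi_2)}{\kappa(\kappa-1)}\ge0\qquad\text{whenever}\quad(2\kappa-1)(d_1-d_2)\ge0 . \tag{31}
$$

A sudden change between two Hamiltonians of the form (4) gives equality in (30) and (31) for all these $\kappa$ at once. The remaining exponents in (31) fall under case (B).

For the mean work, Eq. (22) gives $\langle\Sigma\rangle\ge\mathcal D(\chi_1,\chi_2)$ when $d_1\le d_2$. When $d_1>d_2$, case (B) applies with $\alpha=1$. Let $\check p$ be the flat spectrum with $\sum_i\sqrt{\check p_i}=\sqrt N\cos d_1$. We must minimise $D(\check p\|q)$ subject to $\sum_i\sqrt{q_i}\ge\sqrt N\cos d_2$. For $\lambda>0$, define

$$
\sqrt{q^\lambda_i}=\frac{\lambda+\sqrt{\lambda^2+\check p_i}}{Y}, \tag{32}
$$

where $Y$ normalises $q^\lambda$. Then $\check p_i/q_i^\lambda+2\lambda Y/\sqrt{q_i^\lambda}=Y^2$ for all $i$. So $q^\lambda$ is a stationary point, and hence a minimiser, of the convex function $D(\check p\|q)-4\lambda Y\sum_i\sqrt{q_i}$ on the probability simplex.

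As $\lambda$ runs from $0$ to $\infty$, $q^\lambda$ moves continuously from $\check p$ to $q^\infty=u$. We may thus choose $\lambda$ so that $d_B(q^\lambda,u)=d_2$, and this $q^\lambda$ solves the constrained problem. Taking the infimum over all Hamiltonians and unitaries with the prescribed angles, we arrive at

$$
\inf\frac{\langle w\rangle-\Delta\Omega}{T}=
\begin{cases}
\mathcal D(\phi_*-d_1,\ \phi_*-d_2), & d_1\le d_2,\\[2pt]
D(\check p\|q^\lambda), & d_1>d_2 .
\end{cases} \tag{33}
$$

The first value is attained by the sudden change above. The second is approached by commuting thermal states, even when $\check p$ has zeros. Indeed, take a flat spectrum at an angle slightly larger than $d_1$ and mix it with $u$ until its angle is $d_1$. The resulting vectors have full support and tend to $\check p$, and $D(\cdot\|q^\lambda)$ is continuous.

Eq. (33) is therefore the strongest Clausius inequality that can be written in terms of $N$ and the two distances of Ref. [5].

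**Cycles.** Consider a cycle of $n$ stages, with $\rho^{(0)}=\rho^{(n)}$. In stage $k$, an arbitrary unitary $\mathcal U_k$ acts while the Hamiltonian is changed to $\mathrm H_k$. The system then relaxes to the thermal state $\rho^{(k)}$ at temperature $T_k$. With $\tilde\rho=\mathcal U_k\rho^{(k-1)}\mathcal U_k^\dagger$, the absorbed heat is

$$
\mathcal Q_k=\mathrm{tr}\,\mathrm H_k(\rho^{(k)}-\tilde\rho)=T_k\big[S(\rho^{(k)})-S(\rho^{(k-1)})-D(\tilde\rho\|\rho^{(k)})\big].
$$

Inserting Eq. (27), we find

$$
\mathcal Q_k\le T_k\,G(\phi_k)\,(\sin^2\phi_k-\sin^2\phi_{k-1}). \tag{34}
$$

The right-hand side is the heat of the cycle that runs through the radial states $\omega_{\phi_k}$ with the Hamiltonians (4) and $\mathcal U_k=\mathbf 1_N$. This one cycle absorbs at least as much heat in every stage, and so it delivers at least as much work $W=\sum_k\mathcal Q_k$. By Eq. (23), none of the Bures angles among its thermal states and $\rho_*$ is larger than in the original cycle.

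An Otto engine has $n=2$, $T_2>T_1$ and $W>0$. Put $\eta=W/\mathcal Q_2$ and $\theta=d_B(\rho^{(1)},\rho^{(2)})$. Summing Eq. (34) gives

$$
W\le(\sin^2\phi_2-\sin^2\phi_1)\,\big[T_2G(\phi_2)-T_1G(\phi_1)\big]. \tag{35}
$$

Since $G$ is non-negative and decreasing, $W>0$ forces $\phi_1<\phi_2$ and $T_2G(\phi_2)>T_1G(\phi_1)$. Then $\mathcal Q_1<0<\mathcal Q_2$, and Eqs. (34) and (23) give

$$
\eta\le1-\frac{T_1G(\phi_1)}{T_2G(\phi_2)},\qquad \theta\ge\phi_2-\phi_1,\qquad d_k\ge\phi_*-\phi_k . \tag{36}
$$

Conversely, every such pair $\phi_1,\phi_2$ defines an engine with equality throughout (35) and (36). These relations thus decide exactly which targets for work and efficiency an $N$-level Otto engine can reach under upper limits on the three sides of its Bures triangle. The degenerate spectrum (4) has been found before in engine optimisations without distance constraints, numerically in Ref. [24] and for fast driving in Ref. [25].

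A simple consequence follows from $\sin^2\phi_2-\sin^2\phi_1=\sin(\phi_2-\phi_1)\sin2\bar\phi$, where $\bar\phi=(\phi_1+\phi_2)/2$. Since $G(\phi_2)\le G(\bar\phi)$, we have $\mathcal Q_2\le K_NT_2\sin\theta$. With $\eta_c=1-T_1/T_2$, we obtain

$$
\eta_c\ \ge\ \eta\ \ge\ \frac{W}{K_N\,T_2\,\sin\theta}. \tag{37}
$$

The constant $K_N$ is optimal for every $N$ and all $T_2>T_1$. To see this, let $\phi_1<\phi_2$ tend to the maximiser of $G(\phi)\sin2\phi$ in a radial engine. The work is eventually positive, and all three members of (37) tend to $\eta_c$. Unlike the efficiency inequality of Ref. [5], Eq. (37) limits the extracted work: it is at most $K_N\Delta T\sin\theta$.

### 3.4. Examples

We first compare Eq. (33) with the bound $\langle\Sigma\rangle\ge-2\ln\cos(d_1-d_2)$, which follows from $D\ge S_{1/2}$ and the triangle inequality. Consider two spin-$1/2$ particles, so that $N=4$ and $\phi_*=\pi/3$. For the angles $\pi/12$ and $\pi/4$, the triangle bound is $\ln(4/3)$ in either direction.

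Moving outwards, from $d_1=\pi/12$ to $d_2=\pi/4$, the exact minimum is

$$
\mathcal D(\pi/4,\pi/12)=-\ln\sin(\pi/6)=\ln2 .
$$

Moving inwards, we have $\check p=(\tfrac12,\tfrac12,0,0)$ and $q^\lambda=(\tfrac38,\tfrac38,\tfrac18,\tfrac18)$, so the infimum is $\ln(4/3)$. The least dissipation thus depends on the direction of travel, which no bound symmetric in $d_1$ and $d_2$ can capture.

Next, fix two different positive entropies $S^{(1)}$ and $S^{(2)}$ and let $N\to\infty$. Eq. (5) gives $\sin^2\phi_k=(S^{(k)}+o(1))/\ln N$. By Eq. (30), the least dissipation is

$$
\min\langle\Sigma\rangle=\frac{S^{(1)}\ln(S^{(1)}/S^{(2)})-S^{(1)}+S^{(2)}+o(1)}{\ln N}. \tag{38}
$$

The optimal bound in terms of the entropy difference alone is of order $1/\ln^2N$ [8]. Eq. (38) is larger by a factor of order $\ln N$.

Finally, consider Otto engines with $\theta\le\Theta$, for fixed temperatures and fixed $0<\Theta<\pi/2$. For large $N$, the radial engine with $\phi_{1,2}=\pi/4\mp\Theta/2$ delivers

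$$
W=\sin\Theta\Big[\Delta T\ln(N-1)-(T_1+T_2)\ln\frac{1+\sin\Theta}{1-\sin\Theta}\Big].
$$

Comparison with Eqs. (25) and (37) gives

$$
W_{\max}=\Delta T\,\sin\Theta\,\ln N+O(1). \tag{39}
$$

The proportionality between work and distance sought in Ref. [5] therefore holds to leading order for the best engines, with the sine of the Bures angle as the distance.

## 4. Concluding remarks

The distances of two states from the maximally mixed state do not fix the work exchanged between them, but they fix its optimal bound. All the bounds found here come from the single problem (12), whose two regimes are given by the signs of the two terms in Eq. (19). The Bures order $\gamma=1/2$ is the threshold of the theory: for $N\ge3$, it is the smallest order for which the map onto the radial geodesic increases no Bures angle.

The thermodynamical results assume a finite dimension, unitary driving and, for cycles, complete thermalisation. Their optimality refers to freely chosen spectra, so restricted classes of Hamiltonians may obey stronger bounds. We have not solved (12) for $1/2<\gamma<\alpha$ or for $\alpha<\gamma<1/2$, where we have shown only that the radial pair can fail. None of the relations in Sections 3.2–3.4 uses these ranges.
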